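\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}

\begin{document}
\title[Heat Smoothing in Schatten Classes]{Almost Linear Heat Smoothing for Schatten Class-Valued Functions on the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Abstract}
We determine the optimal power of the degree in the heat smoothing problem of Mendel and Naor for the spaces $L^p(\{-1,1\}^N;S_q)$, where $S_q$ is the Schatten class and $2 \leq p,q < \infty$. A function with no Fourier coefficients below level $k$ decays under the heat flow at rate at least $c_{p,q}\, k/\log^2(2k)$, in every dimension. The same rate follows for the depolarizing semigroup on any number of qubits, and for the fermionic Ornstein--Uhlenbeck semigroup. The proof rests on a bilinear substitute for the semigroup, which is contractive on sectors of any half-angle below $\pi/2$. We also obtain an almost linear Bernstein--Markov inequality for operators at even exponents.

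\section{Introduction}

Let $\Omega = \{-1,1\}^N$, and write $\E$ for the uniform average over $\Omega$. For a compact operator $B$ on a complex Hilbert space, let $\|B\|_{S_q} := (\tr |B|^q)^{1/q}$ be its Schatten norm, with $\|B\|_{S_\infty}$ the operator norm. For $f : \Omega \to S_q$ we set
\[ \|f\|_{p,q} := \|f\|_{L^p(\Omega;S_q)} = \left( \E \|f(x)\|_{S_q}^p \right)^{1/p}, \]
with the usual change when $p = \infty$. Every such function has a Walsh expansion
\[ f = \sum_{A \subset \{1,\dots,N\}} \hat f(A) \chi_A, \qquad \chi_A(x) := \prod_{j \in A} x_j. \]
We say that $f$ lies in the \emph{$k$-tail} if $\hat f(A) = 0$ whenever $|A| < k$, and that it has \emph{degree at most $d$} if $\hat f(A) = 0$ whenever $|A| > d$. The Laplacian and the noise operators are given by
\[ \Delta \chi_A := |A| \chi_A, \qquad T_w \chi_A := w^{|A|} \chi_A, \quad w \in \C, \]
so that $e^{-t\Delta} = T_{e^{-t}}$. For $0 \leq \rho \leq 1$, the operator $T_\rho$ is an average of translations, and so it contracts all of the above norms.

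By orthogonality, $e^{-t\Delta}$ has norm at most $e^{-kt}$ on the $k$-tail of $L^2(\Omega;S_2)$. The \emph{heat smoothing problem} asks how much of this decay survives outside Hilbert space, with constants independent of $N$. It arose in the work of Mendel and Naor on super-expanders, where the following is proved.

\begin{theorem}[\cite{MN}, Theorem 5.10]\label{MN}
Let $X$ be a $K$-convex Banach space and let $1 < p < \infty$. There exist $c > 0$ and $0 < \delta < 1$, depending only on $X$ and $p$, so that
\[ \|\Delta f\|_{L^p(\Omega;X)} \geq c\, k^{\delta} \|f\|_{L^p(\Omega;X)} \]
for every $f : \Omega \to X$ in the $k$-tail.
\end{theorem}

Mendel and Naor asked whether $\delta = 1$ is admissible, and whether the heat flow decays at a rate proportional to $k$ \cite[Remarks 5.5 and 5.12]{MN}. Most of the later progress concerns scalar functions. Heilman, Mossel and Oleszkiewicz \cite{HMO} settled the case $k=1$ and the case of $\{-1,0,1\}$-valued functions. Eskenazis and Ivanisvili \cite{EI}, who also improved the vector-valued estimates, obtained the scalar exponent
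\[ \beta_p := \frac{2}{\pi} \arcsin \frac{2\sqrt{p-1}}{p}. \]
Very recently, Cortooms removed the loss of a power for $p>2$. We quote his result in the form reported in \cite{HI}; we have not seen its proof, and do not use it.

\begin{theorem}[\cite{C}, Theorem 1]\label{C}
For $2 < p < \infty$ there exists $c_p > 0$ so that
\[ \|e^{-t\Delta} f\|_{L^p(\Omega)} \leq \exp\left( - \frac{c_p\, kt}{\log^2(2k)} \right) \|f\|_{L^p(\Omega)}, \qquad t \geq 0, \]
for every $f : \Omega \to \RR$ in the $k$-tail.
\end{theorem}

\begin{remark}\label{embed}
Heilman and Ivanisvili \cite{HI} have shown that the linear rate fails for scalar functions when $1<p<2$. It therefore fails in $L^p(\Omega;S_q)$ as soon as $p < 2$ or $q < 2$. For the second case, replace a scalar function $\phi$ by the diagonal matrices $f(x) = \operatorname{diag}(\phi(xy))_{y \in \Omega}$, for which $\|f\|_{p,q} = 2^{N/q}\|\phi\|_{L^q(\Omega)}$.
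\end{remark}

The Schatten classes are the basic $K$-convex spaces which are not lattices, and to our knowledge all previous estimates for them lose a power of $k$. The vector-valued arguments of \cite{MN}, \cite{EI} have two ingredients:
\begin{enumerate}
\item The semigroup $e^{-z\Delta}$ is bounded on a sector $|\arg z| < \theta$, uniformly in $N$, by Pisier's theorem \cite{P};
\item The polynomial $w \mapsto T_w f$ vanishes to order $k$ at the origin, and the maximum principle converts this into decay on the real axis.
\end{enumerate}
The exponent obtained in this way is at best $2\theta/\pi$. By \cite{W} and the embeddings in Remark \ref{embed}, it cannot exceed $\min\{\beta_p,\beta_q\}$, which is less than $1$ unless $p=q=2$.

We keep the second ingredient and replace the first. Although $e^{-z\Delta}f$ can be very large when $z$ is near the imaginary axis, the product
\[ e^{-z\Delta} f \cdot e^{-Kz\Delta} G, \qquad G \in L^2(\Omega;S_2), \]
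stays bounded there, provided that $K$ is large. Taking $G$ to be the image of $f$ under the Mazur map, we lose nothing at $z=0$. This gives our main result.

\begin{theorem}\label{big}
For $2 \leq p,q < \infty$ there exists $c_{p,q} > 0$ with the following property. For all $N,k \geq 1$ and every $f : \Omega \to S_q$ in the $k$-tail,
\[ \|e^{-t\Delta} f\|_{p,q} \leq \exp\left( - \frac{c_{p,q}\, kt}{\log^2(2k)} \right) \|f\|_{p,q}, \qquad t \geq 0, \]
and
\[ \|\Delta f\|_{p,q} \geq \frac{c_{p,q}\, k}{\log^2(2k)} \|f\|_{p,q}. \]
\end{theorem}

Thus every $\delta < 1$ is admissible in Theorem \ref{MN} for these spaces, while a single character shows that no $\delta > 1$ is. Because it allows operator values, the theorem transfers to quantum Markov semigroups.

\begin{cor}\label{quantum}
Let $U_1,\dots,U_N$ be unitary matrices with $U_j^2 = \pm I$ and $U_iU_j = \pm U_jU_i$, and let
\[ \mathcal{L}(B) := \frac12 \sum_{j=1}^N (B - U_j B U_j^*). \]
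If $2 \leq q < \infty$ and $B$ is a sum of eigenvectors of $\mathcal{L}$ with eigenvalues at least $k$, then
\[ \|e^{-t\mathcal{L}} B\|_{S_q} \leq \exp\left( - \frac{c_{q,q}\, kt}{\log^2(2k)} \right) \|B\|_{S_q}, \qquad t \geq 0. \]
\end{cor}
\begin{proof}
The conjugations by the $U_j$ are commuting involutions. Write $B = \sum_A B_A$, where $B_A$ anticommutes with $U_j$ for $j \in A$ and commutes with the others. Then $\mathcal{L} B_A = |A| B_A$. The function $f(x) := \sum_A B_A \chi_A(x)$ lies in the $k$-tail. Moreover, $e^{-t\Delta}f(x)$ is the conjugate of $e^{-t\mathcal{L}}B$ by $\prod_{j : x_j = -1} U_j$. Hence $\|e^{-t\Delta}f\|_{q,q} = \|e^{-t\mathcal{L}}B\|_{S_q}$ for all $t \geq 0$.
\end{proof}

Here are three special cases.
\begin{itemize}
\item Take the $3n$ one-qubit Pauli matrices on $(\C^2)^{\otimes n}$. A Pauli string of weight $\ell$ anticommutes with exactly $2\ell$ of them, so $e^{-t\mathcal{L}/2}$ is the depolarizing semigroup. The corollary applies to operators whose Pauli expansion has no terms of low weight.
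\item Take $U_j = \gamma_0\gamma_j$, where $\gamma_0,\dots,\gamma_N$ are anticommuting self-adjoint unitaries. On the Clifford algebra generated by $\gamma_1,\dots,\gamma_N$, the operator $\mathcal{L}$ is the fermionic number operator.
\item Take diagonal sign matrices. Then $e^{-t\mathcal{L}}$ is Schur multiplication by $e^{-t\, d(a,b)}$, where $d$ is the Hamming distance on an arbitrary subset of $\Omega$.
\end{itemize}

The dual statement is an approximation theorem of Jackson type.

\begin{cor}
Let $1 < p,q \leq 2$. For every $g : \Omega \to S_q$ and $k \geq 1$,
\[ \inf_{\deg P < k} \|g - P\|_{p,q} \leq \frac{\log^2(2k)}{c_{p',q'}\, k} \|\Delta g\|_{p,q}. \]
\end{cor}
\begin{proof}
By the Hahn--Banach theorem, the left side is the supremum of $|\E \tr (fg)|$ over all $f$ in the $k$-tail with $\|f\|_{p',q'} \leq 1$. Write $f = \Delta f_1$ with $f_1$ in the $k$-tail. Then $\E \tr(fg) = \E \tr(f_1 \Delta g)$, and Theorem \ref{big} bounds $\|f_1\|_{p',q'}$.
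\end{proof}

We emphasize that Theorem \ref{big} settles the power of $k$, but does not reach the linear rate. For $p=q>2$, the linear rate would contain the scalar conjecture of Mendel and Naor, which we do not resolve.

In \S 4 we apply the same bilinear estimate to functions of low degree. We show there that $\|\Delta f\|_{p,p} \leq C_p\, d \log^2(2d) \|f\|_{p,p}$ when $p$ is an even integer and $f$ has degree at most $d$.

\subsection{Notation}
We write $X \lesssim_{p,q} Y$ if $X \leq CY$ with $C$ depending only on $p$ and $q$, and $X \approx_{p,q} Y$ if the reverse bound holds as well. No constant depends on $N$ or on the size of the matrices. Conjugate exponents are denoted by primes, and $0^0 := 1$. For real $s$ and $a>0$ we put $s^{\langle a \rangle} := \sgn(s)|s|^a$, and we extend this to self-adjoint matrices by the functional calculus. Products of matrix-valued functions are pointwise.

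\section{Proof of Theorem \ref{big}}
Fix $2 \leq p,q < \infty$. We first reduce the theorem to a lower bound for a Dirichlet energy. We then deduce this bound from a bilinear estimate, whose proof occupies the last subsection.

\subsection{Initial Reductions}
Compressing by finite rank projections which increase to the identity, we may assume that $f$ takes values in the $m \times m$ matrices. Passing from $f$ to
\[ \begin{pmatrix} 0 & f \\ f^* & 0 \end{pmatrix} \]
preserves the $k$-tail, commutes with $\Delta$ and $e^{-t\Delta}$, and multiplies the norm by $2^{1/q}$. So we may also assume that $f$ has self-adjoint values.

Write a non-zero self-adjoint matrix as $B = bU$, with $b > 0$ and $\|U\|_{S_q} = 1$, and define
\begin{equation}\label{e:maps}
J(B) := b^{p-1} U^{\langle q-1 \rangle}, \quad M(B) := b^{p/2} U^{\langle q/2 \rangle}, \quad H(B) := b^{p/2-1} |U|^{q/2-1}.
\end{equation}
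All three maps are defined to vanish at $B=0$. Note that $M(B)H(B) = J(B)$. Define $r$ and $s$ by
\begin{equation}\label{e:rs}
\frac1r = \frac1p + \frac12, \qquad \frac1s = \frac1q + \frac12.
\end{equation}
If $\|f\|_{p,q} = 1$, then directly from the definitions
\begin{equation}\label{e:norms}
\E \tr (f J(f)) = \|J(f)\|_{p',q'} = \|M(f)\|_{2,2} = \|H(f)\|_{r',s'} = 1.
\end{equation}

We need the following two-sided inequality of Stroock--Varopoulos type. Such inequalities are standard when $p=q$ (cf.\ \cite{HMO}, \cite{OZ}); the mixed version is proved in the appendix.

\begin{lemma}\label{SV}
For all self-adjoint matrices $B_1,B_2$,
\[ \tr \big( (B_1 - B_2)(J(B_1) - J(B_2)) \big) \approx_{p,q} \|M(B_1) - M(B_2)\|_{S_2}^2. \]
\end{lemma}

Let $0 \leq \rho < 1$. Choose $x \in \Omega$ uniformly, and obtain $y$ by flipping each coordinate of $x$ independently with probability $(1-\rho)/2$. The pair $(x,y)$ is exchangeable, so for any matrix-valued $f,g$,
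\[ \E \tr \big( (f - T_\rho f) g \big) = \frac12 \E \tr \big( (f(x) - f(y))(g(x) - g(y)) \big). \]
With $G := M(f)$, Lemma \ref{SV} therefore gives
\begin{equation}\label{e:SV}
\E \tr \big( (f - T_\rho f) J(f) \big) \approx_{p,q} \sum_A (1 - \rho^{|A|}) \|\hat G(A)\|_{S_2}^2.
\end{equation}
Dividing by $1-\rho$ and letting $\rho \to 1$, we obtain
\begin{equation}\label{e:SV2}
\E \tr \big( \Delta f \cdot J(f) \big) \approx_{p,q} \D(G) := \sum_A |A| \, \|\hat G(A)\|_{S_2}^2.
\end{equation}

We claim that it suffices to prove
\begin{equation}\label{e:goal}
\D(M(f)) \gtrsim_{p,q} \frac{k}{\log^2(2k)}
\end{equation}
for all self-adjoint $f$ in the $k$-tail with $\|f\|_{p,q} = 1$. Indeed, pair $\Delta f$ and $f + t\Delta f$ with $J(f)$, and use \eqref{e:norms}, \eqref{e:SV2} and \eqref{e:goal}. With $\lambda := c_{p,q}\, k/\log^2(2k)$, we find that
\[ \|\Delta f\|_{p,q} \geq \lambda \|f\|_{p,q}, \qquad \|f + t \Delta f\|_{p,q} \geq (1 + t\lambda) \|f\|_{p,q}, \quad t \geq 0, \]
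on the real vector space of self-adjoint $k$-tail functions. This space is finite-dimensional and invariant under $\Delta$. On it, the operator
\[ e^{-t\Delta} = \lim_{n \to \infty} (I + t\Delta/n)^{-n} \]
thus has norm at most $e^{-t\lambda}$.

\subsection{Square Functions and Spectral Preliminaries}
For $S \subset \{1,\dots,N\}$, define $\partial_S$ by $\partial_S \chi_A := \chi_{A \setminus S}$ if $S \subset A$, and $\partial_S \chi_A := 0$ otherwise. Then
\begin{equation}\label{e:comm}
\partial_S T_w = w^{|S|} T_w \partial_S.
\end{equation}
For real $w$, the next identity is Plancherel's formula for a biased product measure (cf.\ \cite[Chapter 8]{O}). We will use it for complex $w$.

\begin{lemma}\label{product}
For matrix-valued $G,h$ and $w \in \C$,
\[ T_w(Gh) = \sum_S (1-w^2)^{|S|} (T_w \partial_S G)(T_w \partial_S h). \]
The same holds with the matrix product replaced by any bilinear map.
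\end{lemma}
\begin{proof}
By bilinearity, it is enough to take $G = \chi_A$ and $h = \chi_{A'}$. The right side is then
\[ w^{|A \triangle A'|} \chi_{A \triangle A'} \sum_{S \subset A \cap A'} (1-w^2)^{|S|} (w^2)^{|A \cap A'| - |S|} = T_w \chi_{A \triangle A'}. \qedhere \]
\end{proof}

Let $h$ take values in a finite-dimensional complex Hilbert space, with norm $\|\cdot\|$; for matrices, this will always be the $S_2$ norm. For $w \in \C$ and $c \geq 0$, define the square function
\[ Q_{w,c} h(x) := \left( \sum_S c^{|S|} \|T_w \partial_S h(x)\|^2 \right)^{1/2}. \]
Its relevant properties are the following.

\begin{lemma}\label{Q}
Let $v,w \in \C$, $c \geq 0$ and $0 \leq \rho \leq 1$. Then:
\begin{enumerate}
\item $\E (Q_{w,c}h)^2 = \sum_A (|w|^2 + c)^{|A|} \|\hat h(A)\|^2$;
\item $Q_{w,c}(T_v h) = Q_{wv,\, c|v|^2}\, h$;
\item $T_\rho \big( (Q_{w,c}h)^2 \big) = \big( Q_{\rho w,\, c + (1-\rho^2)|w|^2}\, h \big)^2$, and in particular
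\[ T_\rho ( \|h\|^2 ) = (Q_{\rho,1-\rho^2}\,h)^2; \]
\item if $G,h$ are matrix-valued, $a \geq 0$ and $ac = |1-w^2|^2$, then pointwise
\[ \|T_w(Gh)\|_{S_1} \leq Q_{w,a}G \cdot Q_{w,c}h. \]
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim follows from orthogonality and the binomial theorem, and the second from \eqref{e:comm}.

The special case in (3) is Lemma \ref{product}, applied to the coordinates of $h$ and their complex conjugates. Apply it to each $T_w \partial_S h$. Since $\partial_{S'}\partial_S$ equals $\partial_{S \cup S'}$ for disjoint $S,S'$ and vanishes otherwise, \eqref{e:comm} gives
\[ T_\rho \big( (Q_{w,c}h)^2 \big) = \sum_{S \cap S' = \emptyset} c^{|S|} \big( (1-\rho^2)|w|^2 \big)^{|S'|} \|T_{\rho w} \partial_{S \cup S'} h\|^2. \]
Grouping the terms according to $S \cup S'$ proves (3).

Finally, (4) follows from Lemma \ref{product}, the bound $\|B_1B_2\|_{S_1} \leq \|B_1\|_{S_2}\|B_2\|_{S_2}$, and the Cauchy--Schwarz inequality in $S$.
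\end{proof}

\subsection{The Analytic Family}
For $|w| < 1$, set
\[ \kappa(w) := \frac{|1-w|^2}{1-|w|^2}. \]
The following estimate is our replacement for the analyticity of the semigroup.

\begin{proposition}\label{main}
Let $2 \leq p,q \leq \infty$, and let $r,s$ be as in \eqref{e:rs}. Suppose that $w,\sigma \in \C$ satisfy
\begin{equation}\label{e:hyp}
|w| < 1, \qquad |\sigma| \big( 1 + 8\kappa(w) \big) \leq 1.
\end{equation}
Then for all matrix-valued $f$ and $G$,
\[ \|T_w f \cdot T_\sigma G\|_{r,s} \leq \|f\|_{p,q} \|G\|_{2,2}. \]
\end{proposition}

It is convenient to parametrize the disc by the right half-plane, through
\begin{equation}\label{e:cayley}
w(u) := \frac{1-u}{1+u}, \qquad \text{so that} \qquad \kappa(w(u)) = \frac{|u|^2}{\re u}.
\end{equation}
For $0 < \eta \leq 1/2$, let $\Sigma_\eta := \{ u \neq 0 : |\arg u| < (1-\eta)\pi/2 \}$. Since $\sin(\eta\pi/2) \geq \eta$, we have
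\begin{equation}\label{e:sector}
\re u \geq \eta |u|, \qquad u \in \overline{\Sigma_\eta}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{big}, Assuming Proposition \ref{main}]
Let $f$ be a self-adjoint function in the $k$-tail with $\|f\|_{p,q} = 1$; we must prove \eqref{e:goal}. Put $G := M(f)$ and $h := H(f)$, and set
\[ \eta := \frac{1}{2 + \log k}, \qquad K := \frac{8}{\eta^2}, \qquad \sigma(u) := e^{-Ku}. \]
Consider the holomorphic function
\[ F(u) := \E \tr \big( T_{w(u)} f \cdot T_{\sigma(u)} G \cdot h \big), \qquad u \in \Sigma_\eta. \]
By \eqref{e:cayley} and \eqref{e:sector},
\[ 1 + 8\kappa(w(u)) \leq 1 + K \re u \leq |\sigma(u)|^{-1} \]
on $\Sigma_\eta$. So Proposition \ref{main}, H\"older's inequality and \eqref{e:norms} show that $|F| \leq 1$ there.

Since $f$ lies in the $k$-tail and $w(1) = 0$, the function $F$ vanishes to order at least $k$ at $u = 1$. The map $z \mapsto z^{1-\eta}$ takes the right half-plane conformally onto $\Sigma_\eta$ and fixes $1$. The Schwarz lemma therefore yields
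\[ |F(z^{1-\eta})| \leq \left( \frac{1-z}{1+z} \right)^k \leq e^{-2kz}, \qquad 0 < z < 1. \]
Taking $z = 1/(2k)$, and noting that $(2k)^\eta \leq e$, we obtain
\begin{equation}\label{e:upper}
|F(u_0)| \leq e^{-1}, \qquad \text{where} \quad u_0 := (2k)^{-(1-\eta)} \leq \frac{e}{2k}.
\end{equation}

We next show that $F(u_0)$ is close to $1$ unless $\D(G)$ is large. As $0<u_0<1$, both $w_0 := w(u_0)$ and $\sigma_0 := \sigma(u_0)$ lie in $(0,1)$. Using $Gh = J(f)$ and \eqref{e:norms}, we write
\[ 1 - F(u_0) = \E \tr \big( (f - T_{w_0}f) J(f) \big) + \E \tr \big( T_{w_0} f \cdot (G - T_{\sigma_0}G) \cdot h \big). \]
Since $1 - w_0^{|A|} \leq 2u_0|A|$, the first term is $\lesssim_{p,q} u_0 \D(G)$ by \eqref{e:SV}. By H\"older's inequality and the contractivity of $T_{w_0}$, the second has modulus at most
\[ \|G - T_{\sigma_0}G\|_{2,2} \leq \left( \sum_A \big( 1 - e^{-Ku_0|A|} \big) \|\hat G(A)\|_{S_2}^2 \right)^{1/2} \leq \big( K u_0 \D(G) \big)^{1/2}. \]
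Combining these bounds with \eqref{e:upper}, and using $K \geq 1$, we get
\[ 1 - e^{-1} \lesssim_{p,q} K u_0 \D(G) + \big( K u_0 \D(G) \big)^{1/2}. \]
Consequently
\[ \D(G) \gtrsim_{p,q} \frac{1}{K u_0} \geq \frac{k}{4e\,(2 + \log k)^2}, \]
which is \eqref{e:goal}.
\end{proof}

\subsection{Proof of Proposition \ref{main}}
We will interpolate between the four corners $p,q \in \{2,\infty\}$. Three of them rely on the following lemma. In its proof, Lemma \ref{product} moves the complex noise from the bounded function onto two square-integrable ones.

\begin{lemma}\label{corner}
Suppose that $v,\tau \in \C$ satisfy
\begin{equation}\label{e:hyp2}
|v| < 1, \qquad |\tau|^2 \left( 1 + \frac{4 (\im v)^2}{1-|v|^2} \right) \leq 1.
\end{equation}
Then for matrix-valued $f,G$,
\begin{equation}\label{e:matrix}
\|T_v f \cdot T_\tau G\|_{2,2} \leq \|f\|_{\infty,\infty} \|G\|_{2,2}.
\end{equation}
Moreover, for $\phi,\Gamma$ with values in finite-dimensional Hilbert spaces,
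\begin{equation}\label{e:hilbert}
\E \big( \|T_v \phi\|^2 \, \|T_\tau \Gamma\|^2 \big) \leq \max_x \|\phi(x)\|^2 \cdot \E \|\Gamma\|^2.
\end{equation}
\end{lemma}
\begin{proof}
Set $c := 1 - |v|^2$ and $a := |1-v^2|^2/c$. From the identity
\[ |1-v^2|^2 = (1-|v|^2)^2 + 4(\im v)^2 \]
we see that \eqref{e:hyp2} says precisely that $|\tau|^2(|v|^2 + a) \leq 1$. The operator $T_v$ is symmetric for the bilinear pairing $\E \tr(fg)$. So for any matrix-valued $h$, parts (4) and (1) of Lemma \ref{Q} give
\[ \aligned
|\E \tr (T_v f \cdot T_\tau G \cdot h)| &= |\E \tr (f \cdot T_v(T_\tau G \cdot h))| \\
&\leq \|f\|_{\infty,\infty} \, \E \big( Q_{v,a}(T_\tau G) \cdot Q_{v,c}h \big) \\
&\leq \|f\|_{\infty,\infty} \|G\|_{2,2} \|h\|_{2,2}.
\endaligned \]
This proves \eqref{e:matrix}.

For \eqref{e:hilbert}, let $f$ be a square matrix with first column $\phi$, and $G$ a square matrix with first row $\Gamma$, all other entries being zero. Then $\|f\|_{S_\infty} = \|\phi\|$, $\|G\|_{S_2} = \|\Gamma\|$, and $\|T_v f \cdot T_\tau G\|_{S_2} = \|T_v\phi\| \, \|T_\tau \Gamma\|$ at each point.
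\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Fix $w,\sigma$ as in \eqref{e:hyp}, write $\kappa = \kappa(w)$, and normalize $\|G\|_{2,2} = 1$. We must show that the linear map
\[ f \mapsto T_w f \cdot T_\sigma G \]
is a contraction from $L^p(\Omega;S_q)$ to $L^r(\Omega;S_s)$.

For matrices of a fixed size, complex interpolation gives, isometrically,
\[ \big[ L^{p_0}(\Omega;S_{q_0}), L^{p_1}(\Omega;S_{q_1}) \big]_\theta = L^{p_\theta}(\Omega;S_{q_\theta}), \]
where $1 \leq p_i,q_i \leq \infty$, $1/p_\theta = (1-\theta)/p_0 + \theta/p_1$, and likewise for $q_\theta$; see \cite[Theorem 5.1.2]{BL} and \cite{PX}. Interpolating first in $q$ and then in $p$, we are reduced to four cases. Note that $|\im w| \leq |1-w|$, so the pair $(w,\sigma)$ satisfies \eqref{e:hyp2}.

\medskip

\emph{Case one: $(p,q) = (2,2)$, $(r,s) = (1,1)$.} This is the Cauchy--Schwarz inequality, since $T_w$ and $T_\sigma$ contract $L^2(\Omega;S_2)$.

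\medskip

\emph{Case two: $(p,q) = (\infty,\infty)$, $(r,s) = (2,2)$.} This is \eqref{e:matrix}.

\medskip

\emph{Case three: $(p,q) = (\infty,2)$, $(r,s) = (2,1)$.} Pointwise,
\[ \|T_w f \cdot T_\sigma G\|_{S_1} \leq \|T_w f\|_{S_2} \|T_\sigma G\|_{S_2}, \]
so this follows from \eqref{e:hilbert} for the Hilbert space $S_2$.

\medskip

\emph{Case four: $(p,q) = (2,\infty)$, $(r,s) = (1,2)$.} Let $h$ be matrix-valued with $\|h\|_{\infty,2} \leq 1$, and put
\[ c := \frac{1-|w|^2}{2}, \qquad a := \frac{|1-w^2|^2}{c} \leq 8\kappa. \]
By the symmetry of $T_w$, Lemma \ref{Q} (4) and Cauchy--Schwarz,
\[ |\E \tr (T_w f \cdot T_\sigma G \cdot h)| \leq \|f\|_{2,\infty} \cdot Y^{1/2}, \qquad Y := \E \big( (Q_{w,a} T_\sigma G)^2 (Q_{w,c}h)^2 \big). \]
By duality, it suffices to show that $Y \leq 1$.

Factor $w = \rho v$, where $0 \leq \rho < 1$ and $|v|^2 = (1+|w|^2)/2$; if $w = 0$, take $v > 0$. Then $c = (1-\rho^2)|v|^2$, so parts (2) and (3) of Lemma \ref{Q} give
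\[ (Q_{w,c}h)^2 = (Q_{\rho,1-\rho^2} T_v h)^2 = T_\rho \big( \|T_v h\|_{S_2}^2 \big). \]
We move $T_\rho$ onto the other factor in $Y$, and use Lemma \ref{Q} (3) again:
\begin{equation}\label{e:Y}
Y = \E \big( (Q_{\rho w, b} T_\sigma G)^2 \, \|T_v h\|_{S_2}^2 \big), \qquad b := a + (1-\rho^2)|w|^2.
\end{equation}
Now let $\tau := (1 + 8\kappa)^{-1/2}$, so that $|\sigma/\tau| \leq \tau \leq 1$. Define a function with values in the Hilbertian sum of $2^N$ copies of $S_2$ by
\[ \Gamma := \Big( (\tau \sqrt{b})^{|S|} \, T_{\rho w} \partial_S T_{\sigma/\tau} G \Big)_{S \subset \{1,\dots,N\}}. \]
By \eqref{e:comm}, we have $\|T_\tau \Gamma\| = Q_{\rho w,b} T_\sigma G$ pointwise. Furthermore,
\[ \rho^2|w|^2 + \tau^2 b \leq |w|^2 + a \leq \tau^{-2}, \]
and hence, by Lemma \ref{Q} (1),
\[ \E \|\Gamma\|^2 = \sum_A \big( \rho^2|w|^2 + \tau^2 b \big)^{|A|} |\sigma/\tau|^{2|A|} \|\hat G(A)\|_{S_2}^2 \leq 1. \]

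It remains to check that $(v,\tau)$ satisfies \eqref{e:hyp2}. The distance from $1$ to the line $\RR v$, which contains $w$, equals $|\im v|/|v|$. Thus $|\im v| \leq |1-w|$. Since $1 - |v|^2 = (1-|w|^2)/2$, we conclude that
\[ 1 + \frac{4(\im v)^2}{1-|v|^2} \leq 1 + 8\kappa = \tau^{-2}. \]
So \eqref{e:hilbert} applies to \eqref{e:Y} with $\phi = h$, and gives $Y \leq 1$.
\end{proof}

\section{A Bernstein--Markov Estimate at Even Exponents}
For scalar functions of degree at most $d$, Eskenazis and Ivanisvili \cite{EI} bounded the Laplacian on $L^p$ by $10\, d^{2-\beta_p}$. When $p$ is even, the auxiliary function $G$ above can be chosen to have low degree, and Proposition \ref{main} gives an almost linear bound for operators. Integer powers of a polynomial are used for a similar purpose, in Gauss space, by Kosov \cite{K}.

\begin{proposition}\label{BM}
Let $p \geq 2$ be an even integer. If $f : \Omega \to S_p$ has degree at most $d$, where $d \geq 1$, then
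\[ \|\Delta f\|_{p,p} \lesssim_p d \log^2(2d) \, \|f\|_{p,p}. \]
\end{proposition}
\begin{proof}
As before, we may work with matrices. We use the theorem of Bohnenblust and Karlin (\cite{BK}; see also \cite[\S 4]{BD}): a bounded operator $T$ on a complex Banach space satisfies
\[ \|T\| \leq e \cdot \sup \{ |\ell(T\xi)| : \|\xi\| = \|\ell\| = \ell(\xi) = 1 \}. \]
We apply it to $\Delta$ on the subspace of $L^p(\Omega;S_p)$ consisting of the functions of degree at most $d$. Write $p = 2n$, and let $f$ be a unit vector of this subspace. The norm is smooth, and the unique norming functional of $f$ is the pairing with $g := (f^*f)^{n-1}f^*$. So it suffices to bound $|\varphi'(1)|$, where
\[ \varphi(w) := \E \tr (T_w f \cdot g). \]
This is a polynomial of degree at most $d$, with $\varphi(1) = 1$.

Split $g = Gh$, where $G$ is the product of the first $n$ factors of $g$, and $h$ is the product of the other $n-1$. By H\"older's inequality, $\|G\|_{2,2} \leq 1$ and $\|h\|_{r',r'} \leq 1$. Since $G$ has degree at most $nd$, we also have $\|T_{1/\sigma}G\|_{2,2} \leq \sigma^{-nd}$ for $0 < \sigma \leq 1$. Applying Proposition \ref{main} to $f$ and $T_{1/\sigma}G$, with $\sigma = (1+8\kappa(w))^{-1}$, we find that
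\[ |\varphi(w)| \leq (1 + 8\kappa(w))^{nd}, \qquad |w| < 1. \]

Let $\psi(u) := (1+u)^d \varphi(w(u))$, which is again a polynomial. Set
\[ \eta := \frac{1}{2 + \log d}, \qquad \gamma := \frac{1-\eta}{1+\eta} \geq \frac13, \qquad D := (n+1)d, \qquad R := \frac{24 D}{\eta^2}. \]
By \eqref{e:cayley}, \eqref{e:sector} and the inequality $\log(1+y) \leq y^\gamma/\gamma$,
\begin{equation}\label{e:psi}
\log |\psi(u)| \leq D \log \left( 1 + \frac{8|u|}{\eta} \right) \leq \eta R |u|^\gamma, \qquad u \in \overline{\Sigma_\eta}.
\end{equation}
The complement of $\Sigma_\eta$ consists of the points $-z$ with $|\arg z| \leq (1+\eta)\pi/2$, together with the origin. For such $z$ we have $z^\gamma \in \overline{\Sigma_\eta}$, and so $\re z^\gamma \geq \eta|z|^\gamma$. Hence $\psi(-z)\exp(-Rz^\gamma)$ tends to zero at infinity in this sector, and by \eqref{e:psi} it has modulus at most $1$ on the boundary. The maximum principle, together with \eqref{e:psi}, gives
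\[ |\psi(u)| \leq \exp(R|u|^\gamma), \qquad u \in \C. \]
Cauchy's estimate on the circle $|u| = R^{-1/\gamma}$ now shows that
\[ |\psi'(0)| \leq e R^{1/\gamma} \leq e R^{1+4\eta} \lesssim_p d \log^2(2d), \]
since $\eta \log R \lesssim_p 1$. As $\psi'(0) = d - 2\varphi'(1)$, the proof is complete.
\end{proof}

\begin{remark}
By the transference in Corollary \ref{quantum}, the same bound holds for $\mathcal{L}$ in the $S_p$ norm, on the span of its eigenvectors with eigenvalues at most $d$. This covers local Hamiltonians on any number of qubits.
\end{remark}

\section{Appendix}
We now prove Lemma \ref{SV}, starting with its scalar form. For $1<q<\infty$ and $\xi,\zeta \in \RR$, let
\[ \Phi_q(\xi,\zeta) := \frac{|\xi|^q}{q} + \frac{|\zeta|^q}{q'} - \xi \zeta^{\langle q-1 \rangle}. \]

\begin{lemma}\label{scalar}
For all real $\xi,\zeta$,
\[ \Phi_q(\xi,\zeta) \approx_q \big( \xi^{\langle q/2 \rangle} - \zeta^{\langle q/2 \rangle} \big)^2 \approx_q (\xi - \zeta)\big( \xi^{\langle q-1 \rangle} - \zeta^{\langle q-1 \rangle} \big). \]
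\end{lemma}
\begin{proof}
The first two expressions are continuous, even, and homogeneous of degree $q$. Both are positive off the diagonal; for $\Phi_q$ this is Young's inequality. When $\zeta = 1$ and $\xi \to 1$, they are asymptotic to $\frac{q-1}{2}(\xi-1)^2$ and $\frac{q^2}{4}(\xi-1)^2$ respectively. Their ratio therefore extends to a positive continuous function on the unit circle, which proves the first comparison. The third expression equals $\Phi_q(\xi,\zeta) + \Phi_q(\zeta,\xi)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{SV}]
If one of the matrices vanishes, the two sides are equal. Otherwise write $B_1 = aU$ and $B_2 = bV$, with $a,b > 0$ and $\|U\|_{S_q} = \|V\|_{S_q} = 1$. Since $U^{\langle q/2 \rangle}$ and $V^{\langle q/2 \rangle}$ are unit vectors in $S_2$,
\[ \delta := \|U^{\langle q/2 \rangle} - V^{\langle q/2 \rangle}\|_{S_2}^2 \leq 4, \]
and
\begin{equation}\label{e:right}
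\|M(B_1) - M(B_2)\|_{S_2}^2 = (a^{p/2} - b^{p/2})^2 + (ab)^{p/2} \delta.
\end{equation}

Let $U = \sum_i \xi_i P_i$ and $V = \sum_j \zeta_j P_j'$ be the spectral decompositions, with $\sum_i P_i = \sum_j P_j' = I$. The numbers $\mu_{ij} := \tr(P_iP_j')$ are non-negative, and
\[ 1 - \tr(UV^{\langle q-1 \rangle}) = \sum_{i,j} \mu_{ij} \Phi_q(\xi_i,\zeta_j), \qquad \delta = \sum_{i,j} \mu_{ij} \big( \xi_i^{\langle q/2 \rangle} - \zeta_j^{\langle q/2 \rangle} \big)^2. \]
By Lemma \ref{scalar}, $1 - \tr(UV^{\langle q-1 \rangle}) \approx_q \delta$, and the same holds with $U$ and $V$ exchanged. Expanding, and using Lemma \ref{scalar} with exponent $p$, we obtain
\begin{equation}\label{e:left}
\aligned
&\tr \big( (B_1 - B_2)(J(B_1) - J(B_2)) \big) \\
&\qquad = (a-b)(a^{p-1} - b^{p-1}) + ab^{p-1} \big( 1 - \tr(UV^{\langle q-1 \rangle}) \big) \\
&\qquad \qquad + a^{p-1}b \big( 1 - \tr(VU^{\langle q-1 \rangle}) \big) \\
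&\qquad \approx_{p,q} (a^{p/2} - b^{p/2})^2 + (ab^{p-1} + a^{p-1}b)\, \delta.
\endaligned
\end{equation}
Finally,
\[ 2(ab)^{p/2} \leq ab^{p-1} + a^{p-1}b \leq a^p + b^p = 2(ab)^{p/2} + (a^{p/2} - b^{p/2})^2. \]
Since $\delta \leq 4$, the last line of \eqref{e:left} is comparable to \eqref{e:right}.
\end{proof}

\end{document}
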